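\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\D}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cemb}{\subset\subset}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{Optimal higher integrability for critical elliptic systems with antisymmetric Morrey potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
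\maketitle

\begin{abstract}
We study the system
$$-\Delta u=\Om\cdot\D u+f$$
on the unit ball of $\R^n$, where $\Om$ is antisymmetric and belongs to a scale invariant Morrey space $M^{q,n-q}$, while $\D u$ is only assumed to lie in the dual Lebesgue space $L^{q'}$. For $1<q\le2$, $1<p<n$ and $f\in L^p$ we estimate $\D u$ locally in $L^{np/(n-p)}$, provided that the norm of $\Om$ is at most $c\sqrt{p-1}\,(n-p)$. Examples show that the range of $q$ is optimal. Unless $n=q=2$, they also show that the exponent $q'$ and the order of the threshold are optimal. The case $q=2$ improves a theorem of Sharp and answers a question of his. We also prove the estimate up to the boundary, and for operators with bounded measurable coefficients.
\end{abstract}

\section{Introduction}

This paper concerns maps $u:B_1\to\R^m$ on the unit ball of $\R^n$, $n\ge2$, which weakly solve
\begin{equation}\label{sys}
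-\Delta u=\Om\cdot\D u+f,\qquad \Om\cdot\D u:=\sum_{k=1}^n\Om_k\,\partial_ku .
\end{equation}
The potential $\Om$ is \emph{antisymmetric}, meaning that each $\Om_k$ takes values in $so(m)$. Rivi\`ere \cite{Riv} and Rivi\`ere--Struwe \cite{RS} showed that harmonic maps into closed manifolds solve a system of this form, and that the antisymmetry accounts for their regularity.

The Morrey space $M^{q,\beta}(U)$ is defined by the norm
$$\|g\|^q_{M^{q,\beta}(U)}=\sup_{x\in\R^n,\ \rho>0}\rho^{-\beta}\int_{B_\rho(x)\cap U}|g|^q .$$
The Morrey norms that are preserved when \eqref{sys} is rescaled are
$$[\Om]_q:=\|\Om\|_{M^{q,n-q}},\qquad 1\le q\le n,$$
and smallness of $[\Om]_q$ becomes a weaker condition as $q$ decreases. We write $q'=\frac q{q-1}$, $p^*=\frac{np}{n-p}$, $r_*=\frac{nr}{n+r}$ and $\|\cdot\|_r=\|\cdot\|_{L^r}$.

If $\D u\in L^r$ with $r>q'$ and $[\Om]_q$ is small, then the Fefferman--Phong inequality \cite{Fef,CF} makes $\Om\cdot\D u$ a small perturbation of the Laplacian, whatever the algebraic structure of $\Om$. That inequality fails at $r=q'$, which is the least exponent making the right hand side of \eqref{sys} integrable. We ask for which $q$, and for how large a potential, a solution in this critical class has the integrability that it would have if $\Om$ were zero.

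\subsection{Two-dimensional domains}

When $n=q=2$, Rivi\`ere \cite{Riv} rewrote the system as a conservation law and deduced the continuity of $W^{1,2}$ solutions. Sharp and Topping \cite{ST} then proved an interior $W^{2,p}$ estimate for $f\in L^p$, $1<p<2$. In particular $\D u\in L^{p^*}_{loc}$.

\subsection{Higher dimensional domains}

For $n\ge3$ and $q=2$, H\"older continuity was proved in \cite{RS} by means of a Coulomb gauge, under a Morrey hypothesis on $\D u$ as well as on $\Om$; see also \cite{Rup}. Higher integrability is due to Sharp \cite[Theorem 1.2]{Sha}, and Schikorra \cite{Sch} obtained an analogue for non-local systems.

\begin{theorem}[Sharp]\label{old}
Let $\frac n2<p<n$, $f\in L^p(B_1)$ and $[\Om]_2\le\ep(n,m,p)$. If $u\in W^{1,2}(B_1,\R^m)$ solves \eqref{sys} and $\D u\in M^{2,n-2}(B_1)$, then for $U'\cemb B_1$
$$\|\D^2u\|_{M^{\frac{2p}n,n-2}(U')}+\|\D u\|_{M^{\frac{2p}{n-p},n-2}(U')}\le C\big(\|u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big).$$
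\end{theorem}

Sharp asked whether the exponent $\frac{2p}{n-p}$ can be raised to $p^*$. Moser \cite{Mos} proved $W^{2,p}$ estimates for approximate harmonic maps, and Guo--Wang--Xiang \cite{GWX} proved $W^{2,p}$ regularity for \eqref{sys} when $p>\frac n2$ and $|\Om|\le C|\D u|$. Under this growth condition any gain for $\D u$ also improves $\Om$, which is not so for a general potential. For the much smaller class $\Om\in L^{(n,2)}$, Guo--Xiang \cite{GX} constructed a conservation law, and Bayer \cite{Bay} proved regularity of solutions in the dual Lorentz class and showed that the index $2$ cannot be increased. Harmonic maps from domains with rough metrics are studied in \cite{IW}.

\subsection{Statement of Results}

\begin{theorem}\label{Main}
Let $n\ge2$ and $1<q\le2$. There is $c=c(n,m,q)>0$ with the following property. Let $1<p<n$, $f\in L^p(B_1,\R^m)$, and let $\Om$ be antisymmetric with
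\begin{equation}\label{small}
[\Om]_q\le c\,\sqrt{p-1}\,(n-p).
\end{equation}
Then every weak solution $u\in W^{1,q'}(B_1,\R^m)$ of \eqref{sys} satisfies
\begin{equation}\label{est}
\|\D u\|_{L^{p^*}(U')}\le C\big(\|u\|_1+\|f\|_p\big)
\end{equation}
for all $U'\cemb B_1$, where $C=C(n,m,p,q,U')$.
\end{theorem}

Taking $q=2$ answers Sharp's question, for every $1<p<n$ and with no Morrey hypothesis on $\D u$. The exponent $p^*$ is optimal already for $\Om=0$. Our second theorem concerns the remaining parameters.

\begin{theorem}\label{opt}
Let $n\ge2$, $m\ge n+3$ and $\ep>0$. All potentials below are antisymmetric.
\begin{enumerate}
\item[(a)] If $1<q<n$ and $1<p<n$, there is $\Om$ with $[\Om]_q\le C(n,q)\sqrt{p-1}\,(n-p)$ such that \eqref{est}, with $U'=B_{1/2}$, holds for no constant, even among smooth $u$.
\item[(b)] There are $C^1$ solutions $u_k$ of \eqref{sys}, with $f=0$ and potentials satisfying $[\Om^{(k)}]_1\le\ep$, such that $\|u_k\|_1$ is bounded and $\|\D u_k\|_{L^{p^*}(B_{1/2})}\to\infty$ for every $1<p<n$.
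\item[(c)] Suppose that $2<q=\kappa\le n$, or that $1<q<\kappa\le n$. There are $\Om$ with $[\Om]_q\le\ep$ and a solution $u\in W^{1,\kappa'}(B_1)$ of \eqref{sys}, with $f=0$ and $|\Om||\D u|\in L^1$, such that $\D u\notin L^r(B_{1/2})$ for every $r>\kappa'$.
\end{enumerate}
\end{theorem}

Thus, among all $q\in[1,n]$, Theorem \ref{Main} holds exactly for $1<q\le2$. If also $q<n$, then $W^{1,q'}$ cannot be replaced by a larger space $W^{1,r}$, and the best threshold is comparable to $\sqrt{p-1}\,(n-p)$ over the whole interval $1<p<n$. The square root is an effect of antisymmetry; see Remark \ref{root}.

\begin{cor}\label{hess}
Let $1<s\le p<n$ and $s<q\le2$. If $\Om$ is antisymmetric and $[\Om]_q\le\ep(n,m,p,q,s)$, then every weak solution $u\in W^{1,q'}(B_1,\R^m)$ of \eqref{sys} satisfies, for $U'\cemb B_1$,
$$\|\D^2u\|_{M^{s,n-ns/p}(U')}\le C(n,m,p,q,s,U')\big(\|u\|_1+\|f\|_p\big).$$
In particular we have a $W^{2,p}$ estimate when $p<q$.
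\end{cor}

Since $L^{p^*}\subset M^{\frac{2p}{n-p},n-2}$, we recover all of Theorem \ref{old} by taking $q=2$ and $s=\frac{2p}n$. The value $s=q=2$ is excluded by the planar example of \cite[Section 1.3]{Sha}, extended as a constant in the other variables.

The proof uses little about the Laplacian. Let $U\subset\R^n$ be a bounded Lipschitz domain; functions on $U$ are always extended by zero. Let $a$ be a bounded, measurable, uniformly elliptic real $n\times n$ matrix field, not necessarily symmetric, and set
$$L=-\dv(a\D\,\cdot),\qquad L^*=-\dv(a^T\D\,\cdot).$$
Two numbers describe the regularity theory of this scalar operator. Let $r_0$ be the supremum of the $r$ such that $L:W^{1,l}_0(U)\to W^{-1,l}(U)$ is invertible for all $2\le l\le r$. Let $\alpha_0$ be the supremum of the $\alpha<1$ for which there is $C$ with
\begin{equation}\label{decay}
\Big(\fint_{B_\rho(x)}|\D h|^2\Big)^{1/2}\le C\Big(\frac R\rho\Big)^{1-\alpha}\fint_{B_R(x)}|\D h|
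\end{equation}
whenever $x\in\R^n$, $0<\rho\le R/2$, $h\in W^{1,2}_0(U)$ and $Lh=0$ in $U\cap B_R(x)$. We call $q\in(1,2]$ \emph{admissible} if
$$q'<r_0\qquad\text{and}\qquad 2-q<\alpha_0 .$$
Meyers' estimate \cite{Mey,Gro} gives $r_0>2$. The De Giorgi--Nash estimates \cite[Theorems 8.22, 8.25, 8.27]{GT}, with the Caccioppoli and Poincar\'e inequalities, give $\alpha_0>0$. So $q=2$ is admissible for every $a$ and $U$. If $a\in C(\overline U)$ and $U$ is of class $C^1$, then $r_0=\infty$ and $\alpha_0=1$ by the $W^{1,r}$ theory (see \cite{AQ}), and every $q\in(1,2]$ is admissible.

\begin{theorem}\label{gen}
Let $q$ be admissible and let $1<p<n$ with $p^*<r_0$. There is $\ep>0$ such that the following hold for the system $Lu=\Om\cdot\D u+f$ in $U$, whenever $\Om$ is antisymmetric, $[\Om]_q\le\ep$ and $f\in L^p(U,\R^m)$.
\begin{enumerate}
\item[(i)] Every solution $u\in W^{1,q'}_0(U,\R^m)$ satisfies $\|\D u\|_{p^*}\le C\|f\|_p$.
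\item[(ii)] If $p^*\ge q'$, there is exactly one solution in $W^{1,q'}_0(U,\R^m)$.
\item[(iii)] Every solution $u\in W^{1,q'}(U,\R^m)$ satisfies \eqref{est} for all $U'\cemb U$.
\end{enumerate}
The constants are independent of $u$, $\Om$ and $f$. For $p$ near $1$ one can take $\ep=c\sqrt{p-1}$.
\end{theorem}

\begin{remark}
We make no claim that \eqref{small} is optimal when $n=q=2$. We also do not determine how $c$ depends on $q$, or whether the condition $2-q<\alpha_0$ is necessary.
\end{remark}

We use no change of gauge. Instead we test the system with solutions $\phi$ of its adjoint, which for the Laplacian and zero data says that $J=\D\phi+\Om\phi$ is divergence free. This is the equation behind the conservation law of \cite{Riv}. Antisymmetry gives $\phi\cdot\Om_k\phi=0$, and therefore
$$\tfrac12\Delta|\phi|^2=\D\phi\cdot J .$$
The right hand side is a div-curl product. When $n=q=2$, Wente's inequality now bounds $\phi$ in $L^\infty$. That inequality has no analogue in the higher dimensional Morrey setting \cite{RS}, but a weaker bound suffices. In order to test against $u\in W^{1,q'}$ we only need $|\Om||\phi|\in L^q$, and we obtain this from the following dyadic estimate.

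The letters $Q,P,S$ denote dyadic cubes, $\ell_Q$ is the side length, and $Q^*=5Q$ is the concentric dilate. We set
$$\av{g}_{t,Q}=\Big(\fint_{Q^*}|g|^t\Big)^{1/t},\qquad \Mx_{\beta,t}g(x)=\sup_{Q\ni x}\ell_Q^\beta\av g_{t,Q},\qquad I_1g=|\cdot|^{1-n}*|g|,$$
and $g_A$ is the mean of $g$ over $A$.

\begin{prop}\label{divcurl}
Let $1<t<2$, $w\in W^{1,2}_0(U)$, $V\in L^\infty(U,\R^m)$, and let $J\in L^2(U,\R^{m\times n})$ have rows that are divergence free in $U$. Then
$$\Big|\int V\cdot J\D w\Big|\le C(n,U)\sum_Q|Q|\,\av{\D w}_{1,Q}\,\av J_{t,Q}\inf_{y\in\R^m}\av{V-y}_{t',Q}.$$
\end{prop}

This is a variant of the div-curl lemma of \cite{CLMS}, close in spirit to the versions without Hardy spaces in \cite{Cha,HSZ}. We apply it with $V=|\phi|^{q-2}\phi$. The restriction on $q$ enters because $y\mapsto|y|^{q-2}y$ is H\"older continuous of order $q-1$ for $1<q\le2$. A second application, with $V=\phi$, gives the factor $\sqrt{p-1}$.

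\section{Proof of Theorems \ref{Main}, \ref{gen} and Corollary \ref{hess}}\label{sMain}

Outside Section \ref{sEx} we fix $U$, $a$ and an admissible $q$, and from now on we write $\ep=[\Om]_q$. Constants may depend on $n,m,U,a,q$; dependence on the variable exponents $p,r,s$ is marked by a subscript. We fix $r_1\in(q',r_0)$ so close to $q'$ that $p_1:=(r_1)_*\le q'$. Note that $1<p_1<n$.

The theorems rest on the next proposition, which is proved in Section \ref{sAdj}. Here $\om\phi$ is the matrix with columns $\om_k\phi$.

\begin{prop}\label{adj}
There are $c>0$ and $p_0\in(1,\min\{p_1,2\})$ such that the following holds when $\ep\le c$. Let $\om$ be a bounded antisymmetric potential with $|\om|\le|\Om|$, and let $E\in L^\infty(U,\R^{m\times n})$. There is a unique $\phi\in W^{1,2}_0(U,\R^m)$ with
\begin{equation}\label{adjeq}
\dv J=0\ \text{ in }U,\qquad J:=a^T\D\phi+\om\phi-E .
\end{equation}
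It is bounded, and
\begin{equation}\label{trace}
\big\||\Om||\phi|\big\|_q\le\|E\|_\infty .
\end{equation}
If moreover $1<p\le p_0$ and $\ep\le c\sqrt{p-1}$, then
\begin{equation}\label{dual}
\|\phi\|_{p'}\le C_p\|E\|_{(p^*)'} .
\end{equation}
\end{prop}

We also need the standard perturbative theory above the exponent $q'$, with control of the constant.

\begin{lemma}\label{sub}
For $q'<r<r_0$ there is $\ep_r>0$ such that, if $\ep\le\ep_r$, then $L-\Om\cdot\D:W^{1,r}_0\to W^{-1,r}$ has an inverse of norm at most $C_r$. The numbers $\ep_r$ are bounded below on compact subsets of $(q',r_0)$. If $L=-\Delta$ and $U=B_1$, we may take $\ep_r=c/r$ for $r\ge r_1$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\Mx_{1,1}(|\Om||X|)\le C\ep\,\Mx_{0,q'}X$. By Lemma \ref{carl}(b) and \eqref{max} we obtain the Fefferman--Phong inequality in the form
\begin{equation}\label{FP}
\|I_1(|\Om||X|)\|_r\le\frac{Cr^2}{r-q'}\,\ep\,\|X\|_r,\qquad q'<r<\infty .
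\end{equation}
Since $|\varphi|\le CI_1(\D\varphi)$ for test functions, the right hand side also bounds $\|\Om\cdot X\|_{W^{-1,r}}$. Hence $Tv=L^{-1}(\Om\cdot\D v)$ has norm at most $\frac12$ on $W^{1,r}_0$ for small $\ep$, and we sum the Neumann series. The norm of $L^{-1}$ is locally bounded in $r$ by interpolation. For the Laplacian on the ball, the gradient bound for Green's function gives $|\D Tv|\le CI_1(|\Om||\D v|)$, so \eqref{FP} shows that $\|T\|\le Cr\ep$ for $r\ge r_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{gen}]
We prove (i)--(iii) assuming that, for a small $c$ independent of $p$,
$$\ep\le c\sqrt{\min\{p,p_0\}-1}\qquad\text{and}\qquad \ep\le\ep_r\ \text{ for all }r_1\le r\le\max\{r_1,p^*\}.$$
For the Laplacian on $B_1$ these conditions follow from \eqref{small} with a suitable constant, because $1/p^*\ge(n-p)/n^2$. Theorem \ref{Main} is then a case of (iii).

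\emph{Step 1: \eqref{dual} holds for the given $p$.} By antisymmetry, $(\om\cdot\D v)\cdot\phi=-\D v\cdot\om\phi$. So \eqref{adjeq} says that
\begin{equation}\label{pair}
\langle Lv-\om\cdot\D v,\phi\rangle=\int\D v\cdot E\qquad\text{for all }v\in W^{1,2}_0 .
\end{equation}
Let $p\ge p_1$ and let $g$ be bounded. Since $L^p\subset W^{-1,p^*}$, Lemma \ref{sub} provides $v\in W_0^{1,p^*}$ with $Lv-\om\cdot\D v=g$ and $\|\D v\|_{p^*}\le C_p\|g\|_p$. Now \eqref{pair} gives \eqref{dual} by duality. The range $p\le p_0$ is covered by Proposition \ref{adj}. For $p_0<p<p_1$, apply the Riesz--Thorin theorem to the linear map $E\mapsto\phi$.

\emph{Step 2: proof of (i) and (ii).} Let $u\in W^{1,q'}_0$ be a solution and let $E\in L^\infty$. Let $\phi_j$ solve \eqref{adjeq} with $\om=\Om\one_{\{|\Om|\le j\}}$. As $\D u\in L^2$ and $\Om\cdot\D u+f\in L^1$, we may test the system with $\phi_j\in W^{1,2}_0\cap L^\infty$. Together with \eqref{pair} this gives
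$$\int\D u\cdot E=\int f\cdot\phi_j+\int_{\{|\Om|>j\}}(\Om\cdot\D u)\cdot\phi_j .$$
By \eqref{dual} and \eqref{trace},
$$\Big|\int\D u\cdot E\Big|\le C_p\|f\|_p\|E\|_{(p^*)'}+C\|E\|_\infty\|\D u\|_{L^{q'}(\{|\Om|>j\})}.$$
The last term tends to zero as $j\to\infty$, which proves (i) and uniqueness. For existence, approximate $f$ in $L^p$ by bounded functions and solve in $W^{1,r_1}_0$ by Lemma \ref{sub}. By (i) the solutions converge in $W^{1,p^*}_0$, and the limit is a solution if $p^*\ge q'$.

\emph{Step 3: proof of (iii).} For $\zeta\in C_c^\infty(U)$ we have
\begin{gather*}
(L-\Om\cdot\D)(\zeta u)=\zeta(L-\Om\cdot\D)u+K_\zeta u,\\
K_\zeta u:=-a\D u\cdot\D\zeta-\dv(u\,a\D\zeta)-(\Om\cdot\D\zeta)u .
\end{gather*}
Sobolev's inequality and \eqref{FP} show that
\begin{equation}\label{cut}
\|K_\zeta u\|_{W^{-1,r}}\le C_r\|\D\zeta\|_\infty\big(\|\D u\|_{L^{r_*}(\spt\zeta)}+\|u\|_{L^r(\spt\zeta)}\big)
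\end{equation}
for $r>q'$, and for all $r>2$ when $\Om=0$.

Choose $U'\cemb U''\cemb U$ and a cut-off function $\eta$ equal to $1$ on $U''$. Since $(r_1)_*\le q'$, we have $K_\eta u\in W^{-1,r_1}$. Let $h\in W^{1,r_1}_0$ solve $(L-\Om\cdot\D)h=K_\eta u$. Then $v=\eta u-h\in W^{1,q'}_0$ is a solution with datum $\eta f$, so (i) gives
$$\|\D v\|_{p^*}\le C_p\|f\|_p,\qquad \|h\|_1\le\|u\|_1+C_p\|f\|_p .$$
In $U''$ we have $u=v+h$ and $Lh=\Om\cdot\D h$. It remains to bound $\|\D h\|_{L^{p^*}(U')}$ by a multiple of $\|h\|_1$.

Put $N=n+1-n/r_1$. If $k\in W^{1,2}(B_R)$ and $Lk=0$ in a ball $B_R\subset U$, then
\begin{equation}\label{harm}
\|\D k\|_{L^{r_1}(B_{R/2})}\le CR^{-N}\|k\|_{L^1(B_R)} .
\end{equation}
Indeed, local boundedness and Caccioppoli's inequality give the corresponding estimate with exponent $2$. The exponent is raised to $r_1$ in finitely many steps, using \eqref{cut} with $\Om=0$ and the invertibility of $L$.

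For $B_R\subset U''$ let $z=L^{-1}(\one_{B_R}\Om\cdot\D h)$, so that $\|\D z\|_{r_1}\le C\ep\|\D h\|_{L^{r_1}(B_R)}$ by \eqref{FP}. Applying \eqref{harm} to $k=h-z+z_{B_R}$ and using Poincar\'e's inequality, we find
$$\|\D h\|_{L^{r_1}(B_{R/2})}\le C\ep\|\D h\|_{L^{r_1}(B_R)}+CR^{-N}\|h\|_1 .$$
Here $C$ is independent of $p$ and $U'$. For $\ep\le c$, Lemma \ref{LS} therefore bounds the $W^{1,r_1}$ norm of $h$ on each compact subset of $U''$ by a multiple of $\|h\|_1$. This suffices if $p^*\le r_1$.

Otherwise, suppose that we have such bounds in $W^{1,l}$ with $l\ge r_1$, and let $l<r\le p^*$ with $r_*\le l$. For $\zeta\in C^\infty_c(U'')$, \eqref{cut} and Lemma \ref{sub} give a solution in $W^{1,r}_0$ with datum $K_\zeta h$. It equals $\zeta h$, by uniqueness in $W^{1,r_1}_0$. So the bounds hold in $W^{1,r}$, and we reach $r=p^*$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hess}]
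The dual of \eqref{FP} with $r=s'$ is $\||\Om|I_1g\|_s\le C_s\ep\|g\|_s$. So for small $\ep$ the operator $T$ above satisfies $\|\Delta Tv\|_s\le\frac12\|\Delta v\|_s$ on $W^{2,s}\cap W^{1,s}_0(B_1)$. For a bounded datum $g$, the Neumann series for the $W^{1,r_1}_0$ solution thus converges in $W^{2,s}$, with norm at most $C_s\|g\|_s$. Approximating $\eta f$ in $L^s$ and using (i) with exponent $s$, we see that the map $v$ of Step 3 satisfies $\|\D^2v\|_s\le C_s\|f\|_s$.

For small $\ep$, Step 3 also bounds $\D h$ locally in $L^r$, where $\frac1r=\frac1s-\frac1q$, and hence $\Delta h$ locally in $L^s$. It follows that
$$\|\D^2u\|_{L^s(B_{1/2})}\le C_s\big(\|u\|_1+\|f\|_s\big).$$
Rescale this to a ball $B_R\subset B_1$ and apply it to $u-u_{B_R}$. The Poincar\'e and H\"older inequalities give
$$\|\D^2u\|_{L^s(B_{R/2})}\le C_sR^{\frac ns-\frac np}\big(\|\D u\|_{L^{p^*}(B_R)}+\|f\|_p\big).$$
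We conclude by \eqref{est} and a covering argument.
\end{proof}

\section{Proof of Proposition \ref{adj}}\label{sAdj}

Fix $\alpha\in(2-q,1)$ for which \eqref{decay} holds. Then fix $t\in(1,q)$ so close to $q$ that
\begin{equation}\label{t}
t'<r_0,\qquad (q-1)t'<t^*,\qquad 1-\alpha<t-1 .
\end{equation}
This is possible because each inequality is strict in the limit $t\to q$. By duality,
\begin{equation}\label{Lstar}
\|\D\psi\|_l\le C\|F\|_l\quad\text{for }l\in\{t,q\},\qquad\text{if }\psi\in W^{1,2}_0(U),\ L^*\psi=\dv F .
\end{equation}
We need three further facts about the scalar operator. They are proved in Appendix \ref{aScalar}.

\begin{lemma}\label{scalar}
Let $g$ and $F$ be bounded, and let $w,\psi\in W^{1,2}_0(U)$ solve $Lw=g$ and $L^*\psi=\dv F$. Then
\begin{enumerate}
\item[(a)] $\av{\D w}_{1,Q}\le C\ell_Q^{\alpha-1}\sum_{P\supseteq Q}\ell_P^{2-\alpha}\av g_{1,P}$ for every $Q$;
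\item[(b)] $\Mx_{1,t}(\D\psi)\le C\Mx_{1,t}F$;
\item[(c)] $\|\D w\|_{b^*}\le C_b\|g\|_b$ if $1<b<n$ and $b^*<r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{adj}]
\emph{Step 1: existence, and an identity.} Since $\om$ is bounded, $L-\om\cdot\D:W^{1,2}_0\to W^{-1,2}$ is a compact perturbation of an isomorphism. An element of its kernel satisfies $|Lv|\le\|\om\|_\infty|\D v|$, so a finite Sobolev iteration puts it in $W^{1,r_1}_0$. It then vanishes by Lemma \ref{sub}. Thus the operator and its adjoint are invertible, and \eqref{adjeq} has a unique solution. It satisfies $L^*\phi=\dv(\om\phi-E)$, and finitely many applications of \eqref{stamp} show that $\phi\in L^\infty$. In particular, the norms that we absorb below are finite.

Let $g\ge0$ be bounded, $w=L^{-1}g$, $1<l\le2$ and $V=|\phi|^{l-2}\phi$. Test $Lw=g$ with $|\phi|^l\in W^{1,2}_0$. As $V\cdot\om_k\phi=0$ for each $k$, we obtain
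\begin{equation}\label{id}
\int g|\phi|^l=l\int V\cdot J\D w+l\int V\cdot E\D w .
\end{equation}

\emph{Step 2: proof of \eqref{trace}.} Take $l=q$ and $g=\min\{|\Om|^q,j\}$. Then $\av g_{1,P}\le C\ep^q\ell_P^{-q}$. Since $2-\alpha-q<0$, Lemma \ref{scalar}(a) gives
\begin{equation}\label{wM}
\av{\D w}_{1,Q}\le C\ep^q\ell_Q^{1-q}\qquad\text{for all }Q .
\end{equation}
The map $y\mapsto|y|^{q-2}y$ is H\"older continuous of order $q-1$ on $\R^m$. Hence, by \eqref{t} and the Sobolev--Poincar\'e inequality,
$$\inf_y\av{V-y}_{t',Q}\le C\av{\phi-\phi_{Q^*}}_{(q-1)t',Q}^{q-1}\le C\ell_Q^{q-1}\av{\D\phi}_{t,Q}^{q-1}.$$
Set $c_Q=\ell_Q^{q-1}\int_{Q^*}|\D w|$. By \eqref{overlap} and \eqref{wM}, $\sum_{Q\subseteq S}c_Q\le C\ep^q|S|$ for every $S$. Proposition \ref{divcurl}, Lemma \ref{carl}(a) and \eqref{max} now yield, as $t<q$,
\begin{align*}
\Big|\int V\cdot J\D w\Big|&\le C\sum_Qc_Q\av J_{t,Q}\av{\D\phi}^{q-1}_{t,Q}\\
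&\le C\ep^q\int\Mx_{0,t}J\,(\Mx_{0,t}\D\phi)^{q-1}\le C\ep^q\|J\|_q\|\D\phi\|_q^{q-1}.
\end{align*}

We turn to the last term of \eqref{id}. As $U$ is bounded and $q\le2$, \eqref{wM} implies $\|\D w\|_1+\|\Mx_{1,1}\D w\|_\infty\le C\ep^q$. By Lemma \ref{carl}(b),
$$\int|\phi||\D w|\le C\int_U|\D\phi|\,I_1(\D w)\le C\ep^q\|\D\phi\|_q .$$
H\"older's inequality for the measure $|\D w|\,dx$ then gives $\int|\phi|^{q-1}|\D w|\le C\ep^q\|\D\phi\|_q^{q-1}$.

Put $X=\||\Om||\phi|\|_q$. By \eqref{Lstar}, $\|\D\phi\|_q+\|J\|_q\le C(X+\|E\|_\infty)$. Letting $j\to\infty$ in \eqref{id}, we arrive at
$$X^q\le C\ep^q(X+\|E\|_\infty)^q .$$
This gives \eqref{trace} when $C\ep^q\le2^{-q}$.

\emph{Step 3: proof of \eqref{dual}.} Fix $\theta\in(1-\alpha,t-1)$ and define $\sigma,\tau\in(1,\infty)$ by
$$\frac1{t'}=\frac\theta t+\frac{1-\theta}\sigma,\qquad \frac1t=\frac1q+\frac1\tau .$$
Write $s=p'$ and $b=(s/2)'$. We choose $p_0$ so close to $1$ that $s\ge2\max\{\sigma,\tau\}$, $b<n$ and $b^*<r_0$ for all $p\le p_0$. This is possible because $b^*\to n'\le2$ as $p\to1$. Note that $s_*=(p^*)'$, and that $s_*>t$ since $s>\tau$ and $n\ge q$.

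Let $H=\Mx_{1,t}(|\D\phi|+|J|)$. Lemma \ref{scalar}(b) and H\"older's inequality give $H\le C\ep\Mx_{0,\tau}\phi+C\Mx_{1,t}E$. By \eqref{max},
\begin{equation}\label{H}
\|H\|_s\le C\ep\|\phi\|_s+C_s\|E\|_{s_*},
\end{equation}
where the first constant is independent of $s$.

We use \eqref{id} with $l=2$ and $\|g\|_b\le1$. Set
$$d_Q=\|J\|_{L^t(Q^*)}\|\phi-\phi_{Q^*}\|_{L^{t'}(Q^*)},\qquad e_P=\ell_P^{2-\alpha}\sum_{Q\subseteq P}\ell_Q^{\alpha-1}d_Q .$$
Proposition \ref{divcurl} and Lemma \ref{scalar}(a) give
\begin{equation}\label{sumP}
\Big|\int\phi\cdot J\D w\Big|\le C\sum_Q\av{\D w}_{1,Q}\,d_Q\le C\sum_Pe_P\av g_{1,P}.
\end{equation}
We claim that
\begin{equation}\label{pack}
\sum_{P\subseteq S}e_P\le Ce_S\le C|S|\av H_{\sigma,S}^2\qquad\text{for every }S .
\end{equation}
The first inequality follows by summing a geometric series over $Q\subseteq P\subseteq S$. For the second, recall that $|\phi-\phi_{Q^*}|\le CI_1(\one_{Q^*}\D\phi)$ on $Q^*$. By Lemma \ref{carl}(b), $\|\phi-\phi_{Q^*}\|_{L^\sigma(Q^*)}\le C\|H\|_{L^\sigma(Q^*)}$. Interpolating with Poincar\'e's inequality in $L^t$, we get
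$$d_Q\le C\ell_Q^\theta\,\|J\|_{L^t(Q^*)}\|\D\phi\|_{L^t(Q^*)}^\theta\|H\|_{L^\sigma(Q^*)}^{1-\theta}.$$
We have $\frac1t+\frac\theta t+\frac{1-\theta}\sigma=1$, and the cubes $Q^*$ of one size have bounded overlap. So H\"older's inequality for sums gives
$$\sum_{Q\subseteq S,\ \ell_Q=\ell}d_Q\le C\ell^\theta|S|\,\av J_{t,S}\av{\D\phi}_{t,S}^\theta\av H_{\sigma,S}^{1-\theta}.$$
As $\alpha-1+\theta>0$, we can sum over the dyadic lengths $\ell\le\ell_S$ to obtain
$$e_S\le C|S|\,\big(\ell_S\av J_{t,S}\big)\big(\ell_S\av{\D\phi}_{t,S}\big)^\theta\av H_{\sigma,S}^{1-\theta}.$$
Both quantities in parentheses are at most $\inf_SH\le C\av H_{\sigma,S}$. This proves \eqref{pack}.

By \eqref{sumP}, \eqref{pack}, Lemma \ref{carl}(a) and \eqref{max},
$$\Big|\int\phi\cdot J\D w\Big|\le C\int(\Mx_{0,\sigma}H)^2\,\Mx_{0,1}g\le C\|H\|_s^2\,\|\Mx_{0,1}g\|_b\le Cs\|H\|_s^2 .$$
Since $\frac1s+\frac1{s_*}+\frac1{b^*}=1$, Lemma \ref{scalar}(c) bounds the last term of \eqref{id} by $C_s\|\phi\|_s\|E\|_{s_*}$. Taking the supremum over $g$ and inserting \eqref{H}, we find
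$$\|\phi\|_s^2\le Cs\ep^2\|\phi\|_s^2+C_s\|E\|_{s_*}^2+C_s\|\phi\|_s\|E\|_{s_*}.$$
Finally $s\ep^2\le c^2p\le2c^2$. For small $c$ the first term can be absorbed, and \eqref{dual} follows.
\end{proof}

\section{Proof of Proposition \ref{divcurl}}

\begin{proof}[Proof of Proposition \ref{divcurl}]
For $k\in\mathbb Z$, let $w_k$ be the convolution of $w$ with a standard mollifier supported in $B_{2^{-k}}$. In $L^2(\R^n)$ we have $\D w_k\to\D w$ as $k\to\infty$, and $\D w_k\to0$ as $k\to-\infty$. For each $k$, take a smooth partition of unity $\{\chi_Q:\ell_Q=2^{-k}\}$ with $|\D\chi_Q|\le C/\ell_Q$ and with $\chi_Q$ supported in the open cube $3Q$. Put $\psi_Q=\chi_Q(w_{k+1}-w_k)$.

The difference $w_{k+1}-w_k$ is unchanged when $w_{Q^*}$ is subtracted from $w$. Hence Poincar\'e's inequality gives $|\D\psi_Q|\le C\av{\D w}_{1,Q}\one_{Q^*}$. Also
$$\int V\cdot J\D w=\sum_{k\in\mathbb Z}\ \sum_{\ell_Q=2^{-k}}\int V\cdot J\D\psi_Q .$$
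Fix $Q$ and $y\in\R^m$. If $3Q\subset U$, then $\int J\D\psi_Q=0$, and we may replace $V$ by $V-y$ in the corresponding term. Otherwise $Q^*$ contains a ball of radius $\ell_Q$ centred outside $U$. As $U$ is a bounded Lipschitz domain, $|Q^*\setminus U|\ge c|Q^*|$. Since $V=0$ on this set, $|y|\le C\av{V-y}_{t',Q}$, and so $\av V_{t',Q}\le C\av{V-y}_{t',Q}$. In either case H\"older's inequality gives
$$\Big|\int V\cdot J\D\psi_Q\Big|\le C|Q|\,\av{\D w}_{1,Q}\av J_{t,Q}\av{V-y}_{t',Q}.$$
Take the infimum over $y$ and sum over $Q$.
\end{proof}

\section{Proof of Theorem \ref{opt}}\label{sEx}

The three constructions use at most $n+1$, $2$ and $5$ components respectively; any further components are set to zero. We write $\Gamma$ for the fundamental solution of $-\Delta$.

\begin{proof}[Proof of (a)]
Write $r=|x|$, $\vartheta=x/r$, and
$$\gamma=2-\frac np,\qquad \delta=\gamma+n-2=\frac{n(p-1)}p,\qquad \mu=(1-\gamma)(n-1+\gamma).$$
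Then $0<\mu\le n(n-p)$, $\Delta r^\gamma=\gamma\delta r^{\gamma-2}$ and $-\Delta(r^\gamma\vartheta)=\mu r^{\gamma-2}\vartheta$. We will use that $\vartheta\cdot\D\vartheta^i=0$, $\sum_i\vartheta^i\D\vartheta^i=0$ and $|\D\vartheta|^2=(n-1)/r^2$.

If $p>\frac54$, take
$$u=r^\gamma\vartheta,\qquad \Om^i_j=\frac\mu{n-1}\big(\vartheta^i\D\vartheta^j-\vartheta^j\D\vartheta^i\big).$$
Then $\Om\cdot\D u=\mu r^{\gamma-2}\vartheta=-\Delta u$ away from the origin.

If $p\le\frac54$, then $\gamma\ne0$. Take $u^0=r^\gamma$ and $u^i=\gamma\sqrt\delta\,r^\gamma\vartheta^i$ for $1\le i\le n$, with
$$\Om^0_i=-\Om^i_0=\sqrt\delta\,\Big(\frac{\mu\gamma-1}{n-1}\,\D\vartheta^i-\mu\,\frac{\vartheta^i\vartheta}r\Big)$$
and all other entries zero. Then $(\Om\cdot\D u)^0=-\gamma\delta r^{\gamma-2}$ and $(\Om\cdot\D u)^i=\mu\gamma\sqrt\delta\,r^{\gamma-2}\vartheta^i$. So again $-\Delta u=\Om\cdot\D u$ away from the origin.

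In both cases $u$ is nonconstant and homogeneous of degree $\gamma$, and $|\Om|\le C(n)\sqrt{p-1}\,(n-p)/r$. As $q<n$, the stated bound on $[\Om]_q$ follows. Let $\chi$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. The smooth map $u_\rho=\chi(\cdot/\rho)u$ solves \eqref{sys} with a datum satisfying $|f_\rho|\le C\rho^{-n/p}\one_{B_{2\rho}}$. Thus $\|u_\rho\|_1+\|f_\rho\|_p$ stays bounded as $\rho\to0$. But $(\gamma-1)p^*=-n$, so $\|\D u_\rho\|_{L^{p^*}(B_{1/2})}\to\infty$.
\end{proof}

\begin{remark}\label{root}
The scalar function $r^\gamma$ solves $-\Delta u=-\delta r^{-2}x\cdot\D u$ away from the origin. By the same argument, for potentials without antisymmetry the threshold is at most $C(p-1)$ as $p\to1$, even for smooth solutions.
\end{remark}

\begin{proof}[Proof of (b)]
Construct a Cantor set in $[0,1]^n$ by repeatedly replacing each cube with its $2^n$ corner cubes of relative side $2^{-n/(n-1)}$. Let $\mu$ be the uniform probability density on the $N$-th generation. Then $\int_{B_\rho(x)}\mu\le C(n)\rho^{n-1}$ for all balls. By \cite{MT}, or by \cite[Theorem 3.1]{Tol},
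$$\int|\D\Gamma*\mu|^2\,\mu\,dx\ge c(n)N .$$
So for some $k$ the operator $Av=\partial_k\Gamma*(v\mu)$ has norm at least $c\sqrt N$ on the complex space $L^2(\mu\,dx)$. Its kernel is real, odd and weakly singular, and $\mu$ is bounded with compact support. Hence $\mathrm iA$ is compact and self-adjoint, and it has a real eigenvalue $\Lambda$ with $|\Lambda|\ge c\sqrt N$. An eigenfunction $v$ is bounded, by repeated use of Young's inequality. Therefore $u=\Gamma*(v\mu)$ is a nonconstant $C^1$ map into $\mathbb C=\R^2$, and
$$-\Delta u=v\mu=\Lambda^{-1}\mu\,\mathrm i\,\partial_ku\qquad\text{in }\R^n .$$
Multiplication by $\mathrm i$ is antisymmetric, so this is \eqref{sys} with $f=0$ and $[\Om]_1\le C/\sqrt N$. Fix $N$ large.

The maps $u_\rho=\Gamma*\big(\rho^{-n}(v\mu)(\cdot/\rho)\big)$ solve the system with potentials $\rho^{-1}\Om(\cdot/\rho)$, which obey the same Morrey bound. They are bounded in $L^1(B_1)$. Since $\D u_\rho=\rho^{1-n}\D u(\cdot/\rho)$, we have $\|\D u_\rho\|_{L^{p^*}(B_{1/2})}\ge c\rho^{n/p-n}\to\infty$ as $\rho\to0$.
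\end{proof}

\begin{proof}[Proof of (c)]
We work in a fixed large ball and rescale at the end. Constants depend only on $n$, $q$ and $\kappa$.

\emph{The singular set.} Let $d=n-\kappa\in[0,n-1)$. If $d>0$, let $K\subset[0,1]^{n-1}\times\{0\}$ be the corner Cantor set with ratio $2^{-(n-1)/d}<\frac12$. Its $k$-th generation consists of $\ell_k^{-d}$ cubes of side $\ell_k=2^{-k(n-1)/d}$. If $d=0$, let $K=\{0\}$, and let the $k$-th generation be the single cube $[0,\ell_k]^{n-1}\times\{0\}$ with $\ell_k=4^{-k}$.

To each cube $Q$ of generation $k\ge0$ attach the ball $B_Q$ of radius $\ell_k/4$ whose centre $x_Q$ lies at height $\ell_k$ above the centre of $Q$. These balls are disjoint, and those of later generations lie lower than $B_Q$ by at least $\ell_k/8$. A ball of radius $\rho\ge\ell_k$ meets at most $C(\rho/\ell_k)^d$ balls of generation $k$.

Let $\nu_k$ be the uniform probability density on the union of the balls $\frac12B_Q$ of generation $k$. Its support lies within $C\ell_k$ of $K$, and $\int_{B_\rho(x)}\nu_k\le C\min\{\rho^d,\rho^n\ell_k^{-\kappa}\}$. Since $\kappa>1$, this gives
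\begin{equation}\label{nu}
I_1\nu_k\le C\big(\ell_k+\dist(\cdot,K)\big)^{1-\kappa}.
\end{equation}
The $\rho$-neighbourhood of $K$ has volume at most $C\rho^\kappa$ for $\rho\le1$, so $\|I_1\nu_k\|_{\kappa'}\le C(k+1)^{1/\kappa'}$.

\emph{The first component.} For a large integer $k_0$, set
$$\delta_k=\frac1{k+k_0},\qquad A_k=\delta_k\ell_k^{1-\kappa},\qquad \nu=\sum_{k\ge0}(\delta_k-\delta_{k+1})\nu_k,\qquad u^0=\Gamma*\nu .$$
Then $\|\D u^0\|_{\kappa'}\le C\sum\delta_k^2(k+1)^{1/\kappa'}<\infty$. We claim that, on each ball $B_Q$ of generation $k$,
\begin{equation}\label{nondeg}
cA_k\le|\D u^0|\le CA_k,\qquad 0\le\nu\le C\delta_kA_k\ell_k^{-1}\one_{\frac12B_Q}.
\end{equation}
The bound on $\nu$ is immediate. By \eqref{nu} and $\delta_j\le(1+k-j)\delta_k$, the generations $j\le k$ contribute at most $C\sum_{j\le k}\delta_j^2\ell_j^{1-\kappa}\le C\delta_kA_k$ to $|\D u^0|$. The generations $j>k$ contribute at most $CA_k$, again by \eqref{nu}. They all lie below $B_Q$, so each of their balls makes a positive contribution to $-\partial_nu^0$. The balls attached to descendants of $Q$ carry mass $\delta_{k+1}\ell_k^d$ and lie within distance $C\ell_k$, so these alone contribute at least $cA_k$. This proves \eqref{nondeg} for large $k_0$.

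The balls of generation $k$ have total volume $c\ell_k^\kappa$. Hence $\int|\D u^0|^r\ge c_r\delta_k^r\ell_k^{\kappa-(\kappa-1)r}$ for every $k$, and the integral is infinite when $r>\kappa'$.

\emph{The other components and the potential.} Take $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$, and let
$$Z=\chi^3\,(\cos x_1,\sin x_1,\cos x_2,\sin x_2).$$
Then $|\D Z||\Delta Z|\le C\chi^3$. If $\Pi$ is the orthogonal projection onto any hyperplane, then
$$\sum_{i=1}^4|\Pi\D Z^i|^2\ge\chi^6\big(|\Pi e_1|^2+|\Pi e_2|^2\big)\ge\chi^6 .$$
Define $v=\sqrt{\delta_k}\,A_k\ell_k\,Z((x-x_Q)/\ell_k)$ on each $B_Q$ of generation $k$, and $v=0$ elsewhere. Where $v\ne0$, let $\Pi$ be the projection onto $(\D u^0)^\perp$ and put
$$G=\nu-\sum_{i=1}^4\Delta v^i\,\frac{\D v^i\cdot\D u^0}{|\D u^0|^2},\qquad
\xi^i=\Delta v^i\,\frac{\D u^0}{|\D u^0|^2}+G\,\frac{\Pi\D v^i}{\sum_j|\Pi\D v^j|^2}.$$
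Set $\xi^i=0$ elsewhere. Then $\xi^i\cdot\D u^0=\Delta v^i$ and $\sum_i\xi^i\cdot\D v^i=\nu$ almost everywhere. These identities are the system $-\Delta u=\Om\cdot\D u$ for $u=(u^0,v)$, with $\Om^0_i=-\Om^i_0=\xi^i$ and all other entries zero. By \eqref{nondeg} and the bounds on $Z$,
$$|\Om|\le C\sqrt{\delta_k}/\ell_k\qquad\text{on the balls of generation }k .$$

Generation $k$ contributes at most $C\delta_k^{3/2}$ to each of $\|\D v\|_{\kappa'}$, $\|\Delta v\|_1$ and $\||\Om||\D u|\|_1$. These contributions are summable. So $u\in W^{1,\kappa'}$, $|\Om||\D u|\in L^1$, and the system holds in the sense of distributions, also across $K$. Finally, for any ball,
$$\rho^{q-n}\int_{B_\rho(x)}|\Om|^q\le C\sum_{\ell_k\le\rho}\delta_k^{q/2}\Big(\frac{\ell_k}\rho\Big)^{\kappa-q}+C\sum_{\ell_k>\rho}\delta_k^{q/2}\Big(\frac\rho{\ell_k}\Big)^q .$$
The right hand side is at most $Ck_0^{-q/2}$ if $q<\kappa$, and at most $Ck_0^{1-q/2}$ if $q=\kappa>2$. In both cases $[\Om]_q\to0$ as $k_0\to\infty$.
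\end{proof}

\appendix

\section{Maximal functions and Riesz potentials}

The Hardy--Littlewood maximal theorem and its fractional version give, for $l\ge1$ and $s<\infty$,
\begin{equation}\label{max}
\begin{aligned}
\|\Mx_{0,l}g\|_s&\le C(n)\frac s{s-l}\|g\|_s&&\text{if }s>l,\\
\|\Mx_{1,l}g\|_s&\le C(n,l,s)\|g\|_{s_*}&&\text{if }s_*>l .
\end{aligned}
\end{equation}
The cubes $Q^*$ of one size have bounded overlap. So for $\beta>0$
\begin{equation}\label{overlap}
\sum_{Q\subseteq S}\ell_Q^\beta\int_{Q^*}|g|\le C(n,\beta)\,\ell_S^\beta\int_{S^*}|g| .
\end{equation}
Part (a) of the next lemma is Carleson's inequality \cite[Chapter II, \S2]{Ste}, and part (b) is the Muckenhoupt--Wheeden inequality \cite{MW}. We give the proofs because we need the linear growth in $s$.

\begin{lemma}\label{carl}
(a) For all numbers $c_Q,g_Q\ge0$,
$$\sum_Qc_Qg_Q\le\int\Big(\sup_{S\ni x}\frac1{|S|}\sum_{Q\subseteq S}c_Q\Big)\Big(\sup_{Q\ni x}g_Q\Big)dx .$$
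(b) If $1<s<\infty$, and $D=P^*$ or $D=\R^n$, then $\|I_1(\one_Dg)\|_{L^s(D)}\le C(n)\,s\,\|\Mx_{1,1}g\|_{L^s(D)}$.
\end{lemma}

\begin{proof}
(a) We may assume that only finitely many $g_Q$ are nonzero. For $\lambda>0$, the maximal cubes with $g_Q>\lambda$ partition the set $\{\sup_{Q\ni x}g_Q>\lambda\}$. So $\sum_{g_Q>\lambda}c_Q$ is at most the integral of the first factor over this set. Now integrate in $\lambda$.

(b) By monotone convergence it suffices to treat $D=P^*$. For distinct $x,y\in D$, the cube $Q\ni x$ with $\ell_Q\le|x-y|_\infty<2\ell_Q$ satisfies $y\in Q^*$ and $\ell_Q\le4\ell_P$. It is contained in $D$ if $\ell_Q\le\ell_P$. Hence, on $D$,
$$I_1(\one_Dg)\le C\Mx_{1,1}g+C\sum_{Q\subseteq D}\ell_Q\av g_{1,Q}\one_Q .$$
Integrate the sum against $h\ge0$ with $\|h\|_{s'}=1$. Apply (a) with $c_Q=\ell_Q\int_{Q^*}|g|$, and with $g_Q=\fint_Qh$ for $Q\subseteq D$ and $g_Q=0$ otherwise. By \eqref{overlap} and \eqref{max}, the result is at most
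$$C\int_D\Mx_{1,1}g\;\Mx_{0,1}h\le Cs\|\Mx_{1,1}g\|_{L^s(D)}.$$
The claim follows by duality.
\end{proof}

\section{The scalar operator}\label{aScalar}

We recall Stampacchia's estimates \cite[Th\'eor\`eme 4.2]{Sta}. If $\psi\in W^{1,2}_0(U)$ and $L^*\psi=\dv F$, then
\begin{equation}\label{stamp}
\|\psi\|_{l^*}\le C_l\|F\|_l\quad(2\le l<n),\qquad\|\psi\|_\infty\le C_l\|F\|_l\quad(l>n).
\end{equation}

\begin{proof}[Proof of Lemma \ref{scalar}]
If $b^*\ge2$, part (c) follows from the embedding $L^b\subset W^{-1,b^*}$. If $b^*<2$, it is dual to \eqref{stamp} with $l=(b^*)'$.

Next we show that
\begin{equation}\label{L1}
\int_{P^*}|\D w|\le C\ell_P\|g\|_1\qquad\text{for every }P .
\end{equation}
Let $|F_0|\le\one_{P^*\cap U}$, and let $\psi_0\in W^{1,2}_0(U)$ solve $L^*\psi_0=-\dv F_0$. By \eqref{Lstar} and Sobolev's inequality, $\|\psi_0\|_{t^*}\le C\ell_P^{n/t}$. Local boundedness up to the boundary \cite[Theorem 8.25]{GT}, applied on all balls of radius $\ell_P$, gives
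$$\|\psi_0\|_\infty\le C\big(\ell_P^{-n/t^*}\|\psi_0\|_{t^*}+\ell_P\big)\le C\ell_P .$$
Since $\int\D w\cdot F_0=\int g\psi_0$, this proves \eqref{L1}.

Now let $Q=P_0\subset P_1\subset\cdots$ be the dyadic ancestors of $Q$. Put $D_0=Q^*$ and $D_j=P_j^*\setminus P_{j-1}^*$; only finitely many of these sets meet $U$. Let $w_j=L^{-1}(g\one_{D_j})$. For $j\ge1$, $Lw_j$ vanishes in the part of $U$ within distance $2^j\ell_Q$ of the centre of $Q$. Hence
$$\av{\D w_j}_{1,Q}\le C2^{j(1-\alpha)}\av{\D w_j}_{1,P_j}\le C2^{j(1-\alpha)}\ell_{P_j}\av g_{1,P_j}.$$
The first inequality follows from \eqref{decay} if $2^j\ge6\sqrt n$ and is trivial otherwise. The second is \eqref{L1}. Summing over $j$ gives (a).

The operator $L^*$ satisfies \eqref{decay} with some exponent $\beta>0$. Let $\psi_j\in W^{1,2}_0(U)$ solve $L^*\psi_j=\dv(F\one_{D_j})$. The same reasoning, with \eqref{Lstar} in place of \eqref{L1}, gives
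$$\ell_Q\av{\D\psi_j}_{t,Q}\le C2^{-j\beta}\ell_{P_j}\av{\D\psi_j}_{t,P_j}\le C2^{-j\beta}\ell_{P_j}\av F_{t,P_j}.$$
Summing over $j$ gives (b).
\end{proof}

\section{Absorption lemma}

The following is a special case of \cite[\S2.8, Lemma 2]{Sim}.

\begin{lemma}\label{LS}
Given $N>0$, there are $\delta>0$ and $C$, depending only on $n$ and $N$, with this property. Let $g\in L^r(B_\rho(y))$ with $r\ge1$, and suppose that
$$\|g\|_{L^r(B_{R/2}(x))}\le\delta\|g\|_{L^r(B_R(x))}+AR^{-N}$$
whenever $B_{2R}(x)\subset B_\rho(y)$. Then $\|g\|_{L^r(B_{\rho/2}(y))}\le CA\rho^{-N}$.
\end{lemma}

\end{document}
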